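# A short proof of the sharp Bernstein inequality on compact subsets of the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrievskii proved that if the Green function of a compact set $E\subset\mathbb R$ is Lipschitz continuous at $x_0\in E$, then it has a normal derivative there, and that for regular $E$ this derivative is the sharp constant in Bernstein's inequality at $x_0$. We give a short proof based on Harnack's inequality and one perturbation of an extremal polynomial. The proof does not use the previously known case of interior points, and it needs no regularity assumption.

## 1. Introduction

Let $E\subset\mathbb R$ be a non-polar compact set and let $x_0\in E$. Let $g_E$ be the Green function of $\overline{\mathbb C}\setminus E$ with pole at infinity. Write $\mathbb P_n$ for the real polynomials of degree at most $n$, $\|\cdot\|_E$ for the supremum norm on $E$, and $\mathbb H$ for the open upper half-plane. Put $E_\delta=E\cup[x_0-\delta,x_0+\delta]$. The Green function is *Lipschitz continuous at $x_0$* if

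$$
\limsup_{z\to x_0,\ z\notin E}\frac{g_E(z)}{|z-x_0|}<\infty. \tag{L}
$$

**Theorem.** *Let $E\subset\mathbb R$ be any non-polar compact set and let $x_0\in E$.*

**(a)** *The normal derivative*
$$
h=h(x_0,E):=\lim_{y\downarrow0}\frac{g_E(x_0+iy)}{y}
$$
*exists in $(0,\infty]$. It is finite if (L) holds.*

**(b)** $\displaystyle\lim_{\delta\downarrow0}h(x_0,E_\delta)=h(x_0,E)$.

**(c)** *If $h<\infty$, then every $p\in\mathbb P_n$ satisfies*
$$
|p'(x_0)|\le nh\sqrt{\|p\|_E^2-p(x_0)^2}\le nh\,\|p\|_E .
$$

**(d)** *There are $p_n\in\mathbb P_n$ with $\|p_n\|_E=1$, $p_n(x_0)=0$ and $p_n'(x_0)/n\to h$ as $n\to\infty$.*

Since $g_E(\bar z)=g_E(z)$, the two normals at $x_0$ give the same derivative. Under (L), part (d) gives $|p_n'(x_0)|\ge(1-\varepsilon)hn\|p_n\|_E$ for every $\varepsilon>0$ and all sufficiently large $n$.

### Previous results

For $x_0$ in the interior of $E$, the number $h/\pi$ is the equilibrium density at $x_0$. In that case the sharp inequality is due to Baran [3] and Totik [10, Theorems 3.2 and 3.3]. See [11] for the form with the square root, and [7] for a survey.

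For general $x_0$ satisfying (L), Andrievskii [1, Theorems 1 and 2] proved (a) and the bound $|p'(x_0)|\le nh\|p\|_E$. For $E$ regular for the Dirichlet problem, he also proved (b) and the asymptotic sharpness of this bound. As reported in [1], the Bernstein factor is expressed as a limit of equilibrium densities in Totik [12, Corollary 2.3], and Totik [13] showed, using [2] and [10], that (L) is equivalent to a bound $|p'(x_0)|\le Cn\|p\|_E$.

The only proof of Andrievskii's two theorems that I know is the one in [1]. The table compares it with the proof below.

| Part | Proof in [1] | Proof here |
|---|---|---|
| (a) | Conformal map onto a comb domain, three extremal-length arguments, Ostrowski's theorem, and the Jenkins–Oikawa–Rodin–Warschawski theorem | Harnack's inequality |
| (b) | Dimension of the cone of positive harmonic functions on a Denjoy domain, Kargaev's theorem, and a Poisson integral estimate | Interchange of two suprema |
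| (c) | Part (a) and the Baran–Totik inequality | Maximum principle |
| (d) | Part (b) and Totik's sharpness theorem, which rests on approximation by polynomial inverse images of an interval | One perturbation, Fekete polynomials, and Harnack's inequality |

### What is new

The contribution is the proof. It gives both theorems of [1] in full and removes their regularity hypothesis. The interior-point theorem is obtained along the way instead of being quoted. Parts (b) and (d) also hold when $h=\infty$, and this yields a short proof of Totik's equivalence in Section 6.

## 2. Standard facts

From now on $x_0=0$ and $g=g_E$. Recall that $g$ is positive and harmonic in $\mathbb C\setminus E$, and that $g(z)=\log|z|+O(1)$ at infinity.

Besides Harnack's inequality and the maximum principle, the proof of the Theorem uses two textbook facts. Both hold without regularity, and both are used only at a fixed point $z\in\mathbb H$.

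**(F1)** As $\delta$ decreases to $0$, $g_{E_\delta}(z)$ increases to $g(z)$. This is the monotone convergence of Green functions of increasing domains [8, Corollary 4.4.5 and Theorem 4.4.6].

**(F2)** Let $F_n$ be a Fekete polynomial of $E$ of degree $n\ge2$, divided by its norm on $E$. Thus $F_n\in\mathbb P_n$, all its zeros lie in $E$, and $\|F_n\|_E=1$. Then $\frac1n\log|F_n(z)|\to g(z)$ [8, Theorems 5.5.2 and 5.5.7].

We also use the Green function $G(w)=\log|w+\sqrt{w^2-1}|$ of $[-1,1]$, which satisfies
$$
G(\sin\zeta)=|\operatorname{Im}\zeta|\qquad(\zeta\in\mathbb C).
$$
It is continuous and subharmonic in $\mathbb C$, zero on $[-1,1]$, and positive and harmonic elsewhere. Since $|\sin\zeta|\le e^{|\operatorname{Im}\zeta|}$, we have $G(w)\ge\log|w|$.

If $p$ is a real polynomial with $|p(0)|<1$, then $\varphi=\arcsin p$ is holomorphic near $0$ and has real Taylor coefficients. Hence $G(p(iy))=|\operatorname{Im}\varphi(iy)|=|\varphi'(0)|\,y+o(y)$ as $y\downarrow 0$, that is,
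$$
\lim_{y\downarrow0}\frac{G(p(iy))}{y}=\frac{|p'(0)|}{\sqrt{1-p(0)^2}}. \tag{1}
$$

## 3. The normal derivative: proof of (a) and (b)

The following lemma is classical. It is the elementary part of the Julia–Wolff–Carathéodory theorem.

**Lemma 1.** *If $u$ is positive and harmonic in $\mathbb H$, then*
$$
\lim_{y\downarrow0}\frac{u(iy)}{y}=\sup_{y>0}\frac{u(iy)}{y}\in(0,\infty].
$$

*Proof.* Let $0<s<t$ and $r=(t-s)/(t+s)$. The function $v(\zeta)=u\big(is\frac{1+\zeta}{1-\zeta}\big)$ is positive and harmonic in the unit disc. By Harnack's inequality,
$$
u(it)=v(r)\le\frac{1+r}{1-r}\,v(0)=\frac ts\,u(is).
$$
So $u(iy)/y$ is nonincreasing in $y$. ∎

Lemma 1 with $u=g$ shows that $h$ exists in $(0,\infty]$, and (L) clearly makes it finite. This proves (a).

By Lemma 1 and (F1),
$$
\lim_{\delta\downarrow0}h(0,E_\delta)
=\sup_{\delta>0}\,\sup_{y>0}\frac{g_{E_\delta}(iy)}{y}
=\sup_{y>0}\,\sup_{\delta>0}\frac{g_{E_\delta}(iy)}{y}
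=\sup_{y>0}\frac{g(iy)}{y}=h .
$$
This proves (b), and with it Theorem 1 of [1]. ∎

## 4. The inequality: proof of (c)

We compose with $G$, following the idea of Baran [3]. The same device appears in [9, Remark 3.2].

Let $p\in\mathbb P_n$ with $\|p\|_E<1$. The function $G\circ p-ng$ is subharmonic in $\mathbb C\setminus E$ and bounded above near infinity. Its upper limit at every point of $E$ is at most $0$, because $G\circ p$ is continuous and vanishes on $E$, while $g>0$. By the maximum principle, $G\circ p\le ng$ in $\mathbb C\setminus E$.

Evaluate this at $iy$, divide by $y$, and let $y\downarrow0$. By (1),
$$
|p'(0)|\le nh\sqrt{1-p(0)^2}.
$$
For arbitrary $p\in\mathbb P_n$, apply this to $p/M$ with $M>\|p\|_E$ and let $M\downarrow\|p\|_E$. ∎

## 5. Sharpness: proof of (d)

Since $E$ is infinite, $\|\cdot\|_E$ is a norm on $\mathbb P_n$. By compactness we can choose $p=p_n$ maximizing $p'(0)$ over the set
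$$
\{p\in\mathbb P_n:\ p(0)=0,\ \|p\|_E\le1\}.
$$
This set contains a positive multiple of $x$. So $p'(0)>0$, and by maximality $\|p\|_E=1$.

**Lemma 2.** *If $q\in\mathbb P_n$ and $q(w)=p(w)$ for some $w\in\mathbb H$, then $\|q\|_E\ge1$.*

*Proof.* Suppose that $\|q\|_E<1$. Put
$$
\lambda(x)=\frac{\varepsilon x^2}{(x-w)(x-\bar w)},\qquad
\tilde p=p-\lambda\,(p-q)=(1-\lambda)p+\lambda q,
$$
where $\varepsilon>0$ is so small that $\lambda\le1$ on $E$. The real polynomial $p-q$ vanishes at $w$, so it is divisible by $(x-w)(x-\bar w)$. Hence $\tilde p\in\mathbb P_n$. The factor $x^2$ gives $\tilde p(0)=0$ and $\tilde p'(0)=p'(0)>0$.

On $E\setminus\{0\}$ we have $0<\lambda\le1$, and therefore $|\tilde p|\le1-\lambda+\lambda\|q\|_E<1$. Since also $\tilde p(0)=0$ and $E$ is compact, $\|\tilde p\|_E<1$. Then $\tilde p/\|\tilde p\|_E$ contradicts the maximality of $p'(0)$. ∎

Fix $y>0$ and let $n\ge3$. We apply Lemma 2 twice.

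**Step 1: $q$ is a constant.** By Lemma 2, the set $p(\mathbb H)$ does not meet $(-1,1)$. It is open, since $p$ is nonconstant, so it does not meet $[-1,1]$ either. Thus $G\circ p$ is positive and harmonic in $\mathbb H$. By (1) and Lemma 1,
$$
p'(0)=\lim_{t\downarrow0}\frac{G(p(it))}{t}\ge\frac{G(p(iy))}{y}\ge\frac{\log|p(iy)|}{y}. \tag{2}
$$

**Step 2: $q$ is a linear function times $F_{n-1}$.** Write $p(iy)/F_{n-1}(iy)=a+ib$ with $a,b$ real, and put
$$
q(x)=\Big(a+\frac{bx}{y}\Big)F_{n-1}(x).
$$
Then $q\in\mathbb P_n$ and $q(iy)=p(iy)$. Let $C_y=\max_{x\in E}\sqrt{1+x^2/y^2}$, which does not depend on $n$. By Lemma 2 and the Cauchy–Schwarz inequality,
$$
1\le\|q\|_E\le C_y\sqrt{a^2+b^2}=C_y\,\frac{|p(iy)|}{|F_{n-1}(iy)|}. \tag{3}
$$

Combining (2), (3) and (F2), we obtain
$$
\liminf_{n\to\infty}\frac{p_n'(0)}{n}\ \ge\ \lim_{n\to\infty}\frac{\log|F_{n-1}(iy)|-\log C_y}{ny}=\frac{g(iy)}{y}.
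$$
The polynomials $p_n$ do not depend on $y$, so letting $y\downarrow0$ gives $\liminf p_n'(0)/n\ge h$. If $h<\infty$, then also $p_n'(0)/n\le h$ by (c). In either case $p_n'(0)/n\to h$. This completes the proof of the Theorem. ∎

**Attribution.** The perturbation in Lemma 2 is a form of Markov's correction method; see [5, 6] for recent uses. The conclusion $p^{-1}([-1,1])\subset\mathbb R$ of Step 1 is well known for the normalized Chebyshev polynomials of real sets, where it follows from alternation; see [4]. Here Lemma 1 turns that property into a lower bound for the derivative at $x_0$ by a value at a fixed nonreal point. At such a point, $n$-th root asymptotics are enough.

## 6. A complement: necessity of the Lipschitz condition

This section is not needed for the Theorem. It recovers Totik's equivalence [13] without the extremal-length estimates of [2].

**Corollary.** *For a non-polar compact set $E\subset\mathbb R$ and $x_0\in E$, the following are equivalent:*

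1. *Condition (L) holds.*
2. *$h(x_0,E)<\infty$.*
3. *There is a constant $C$ such that $|p'(x_0)|\le Cn\|p\|_E$ for all $n$ and all $p\in\mathbb P_n$.*

*When they hold, the smallest such $C$ is $h$, and $g_E(z)\le6h|z-x_0|$ for all $z\in\mathbb C\setminus E$.*

*Proof.* By (c) and (d), statements 2 and 3 are equivalent and the smallest $C$ is $h$. By (a), statement 1 implies statement 2. It remains to prove the bound on $g$ when $h<\infty$, since that bound implies (L).

Take $x_0=0$ and let $\mu$ be the equilibrium measure of $E$. The standard formula
$$
g(z)=\int\log|z-t|\,d\mu(t)-\log\operatorname{cap}E
$$
extends $g$ to a subharmonic function on $\mathbb C$, which is nonnegative by Frostman's theorem [8, Theorem 3.3.4].

For real $t$, the mean of $\log|\zeta-t|$ over the circle $|\zeta|=r$ equals $\log\max(r,|t|)$, which is at most $\log|ir-t|$. So the mean of $g$ over this circle is at most $g(ir)$, and $g(ir)\le hr$ by Lemma 1.

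Given $z\notin E$, take $r=2|z|$. The Poisson kernel of the disc $|\zeta|<r$ at the point $z$, relative to normalized arc length, is at most $(r+|z|)/(r-|z|)=3$. Since $g$ is subharmonic and nonnegative, $g(z)\le3hr=6h|z|$. ∎
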